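\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb,bm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kh}{\hat{\mathbf{k}}}

\begin{document}

\title{Optimal Limits on Quantum Vacuum Self-Propulsion and Torque}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A body whose temperature differs from that of the surrounding blackbody radiation can propel and rotate itself. The expansion of these effects in the electric susceptibility $\chi$ has so far reached third order. We bound them to all orders, for a lossy reciprocal body of any shape, in terms of its volume $V$, its radius of gyration $r_g$, and the parameter $\gamma=\omega^3V|\chi|^2/(6\pi\im\chi)$. Apart from explicit finite-size corrections, the spectral torque cannot exceed $\gamma^2/(1+\gamma)^2$, and the spectral force cannot exceed $\frac{3\sqrt3}{2}\gamma^2\omega^2r_g$. For small bodies both limits are quadratic in $V$, whereas the existing bound on the torque is linear. We construct homogeneous isotropic bodies that approach the torque limit for every $\gamma$, and the force limit for small $\gamma$. We also sum the leading small-size terms to all orders in $\chi$. The dominant torque on a small homogeneous body turns out to begin in fifth order.
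\end{abstract}

\section{Introduction}

Milton, Pourtolami, and Kennedy\cite{MPK,MPKlong} have calculated the force and torque on a stationary body, out of thermal equilibrium with the vacuum, by expanding in its susceptibility. For isotropic material they found both effects in second order, provided the body is inhomogeneous. With DelCol, they have recently obtained a force on a homogeneous body in third order.\cite{third}

Beyond perturbation theory there are numerical results for particular shapes,\cite{Reid} and exact trace formulas.\cite{KBEK,MK,Strekha} From these, M\"uller and Kr\"uger\cite{MK} deduced that the force on a body of small size $a$ is of order $a^7$. Strekha et al.\cite{Strekha} derived the torque on a point dipole, and noted that its term linear in the volume vanishes if the dipole is reciprocal. They also gave the best shape-independent bound on the torque known to us, which is nevertheless linear in the volume for small bodies. We know of no comparable bound on the force.

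Here we ask how large the two effects can be. The main results are the bounds (\ref{F1}), (\ref{F2}), and (\ref{tbound}), which hold for every shape and size, and Examples 2--4, which show that the leading terms of the last two are optimal.

Our units are such that $\hbar=c=\epsilon_0=k_B=1$.

\section{Force and Torque to All Orders}
\label{sec2}

Let the body occupy a bounded region $B$ of volume $V$. We put the origin at its centroid, and denote by $r_g$ and $a$ the root-mean-square and the largest value of $|\mathbf r|$ in $B$. Operators act on square-integrable vector fields on $B$, at a fixed frequency $\omega>0$. For operators, $\re X=(X+X^\dagger)/2$ and $\im X=(X-X^\dagger)/2i$. The operator, trace, and Hilbert--Schmidt norms are $\|X\|$, $\|X\|_1$, and $\|X\|_2$. We often use $|\tr XY|\le\|X\|_1\|Y\|$, and the fact that a kernel of matrix norm at most $k_0$ defines an operator of norm at most $k_0V$.

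The susceptibility $\bm\chi(\mathbf r;\omega)$ is local and has a bounded inverse. It may be inhomogeneous and anisotropic, but it is reciprocal (symmetric) and lossy:
\begin{equation}
\Delta\equiv-\im\bm\chi^{-1}\ge\delta>0 .
\end{equation}
For a homogeneous isotropic body, $1/\delta=|\chi|^2/\im\chi$ is the material factor of Miller et al.\cite{Miller} We abbreviate
\begin{equation}
g=\frac{\omega^3}{6\pi},\qquad \gamma=\frac{gV}{\delta},\qquad
\bar\gamma=\min\left(\gamma,\tfrac14\right),\qquad \eta=\frac{\gamma}{1+\gamma}.
\end{equation}

The vacuum Green's dyadic, restricted to $B$, is
\begin{equation}
\bm\Gamma=(\bm{\nabla\nabla}+\omega^2)\frac{e^{i\omega R}}{4\pi R}=-N+C,
\qquad \mathbf R=\mathbf r-\mathbf r'.
\end{equation}
The static part $N$ is the restriction to $B$ of the projection onto longitudinal fields, so $0\le N\le1$. For $\omega a\le1$ the kernel of $C$ is $O(\omega^2/R)$, so $\|C\|=O(\omega^2a^2)$, uniformly in the shape. The operator $G=\im\bm\Gamma$ has the kernel
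\begin{equation}
G(\mathbf R)=\tfrac32g\left\langle(\bm1-\kh\kh)\,e^{i\omega\kh\cdot\mathbf R}\right\rangle
=U_{\mathbf r}^\dagger U_{\mathbf r'},\qquad
U_{\mathbf r}\mathbf v=\frac{\omega^{3/2}}{4\pi}e^{-i\omega\kh\cdot\mathbf r}(\bm1-\kh\kh)\cdot\mathbf v,
\label{G}
\end{equation}
where the brackets average over the directions $\kh$. Thus $G=U^\dagger U$, where $U\mathbf P=\int_B(d\mathbf r)\,U_{\mathbf r}\mathbf P(\mathbf r)$ is the radiation pattern of the polarization $\mathbf P$, a transverse field on the unit sphere. Since $\|G(\mathbf R)\|\le g$,
\begin{equation}
0\le G\le gV,\qquad \tr G=3gV .
\end{equation}

The full response of the body is $\T=(\bm\chi^{-1}-\bm\Gamma)^{-1}$. This inverse exists, because $-\im(\bm\chi^{-1}-\bm\Gamma)=\Delta+G\ge\delta$, and it satisfies
\begin{equation}
\|\T\|\le1/\delta,\qquad \im\T=\T(\Delta+G)\T^\dagger=\T^\dagger(\Delta+G)\T .
\label{optical}
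\end{equation}
Let $T=1/\beta$ and $T'=1/\beta'$ be the temperatures of the background and of the body. The exact formulas for the force\cite{KBEK,MK} and the torque,\cite{Strekha} along an arbitrary $z$ axis, read
\begin{equation}
\begin{pmatrix}F_z\\ \tau_z\end{pmatrix}
=\int_0^\infty\frac{d\omega}{2\pi}
\left[\frac1{e^{\beta'\omega}-1}-\frac1{e^{\beta\omega}-1}\right]
\begin{pmatrix}\Phi_F\\ \Phi_\tau\end{pmatrix},
\label{total}
\end{equation}
\begin{equation}
\Phi=-4\tr\mathcal O\,(\im t-tt^\dagger),\qquad t=U\T U^\dagger .
\label{trace}
\end{equation}
For the spectral force $\Phi_F$, $\mathcal O$ is the photon momentum $p_z=\omega\hat k_z$. For the spectral torque $\Phi_\tau$, it is the angular momentum $J_z=-i(\kh\times\bm\nabla_{\kh})_z+\Sigma$, with $\Sigma_{jk}=-i\epsilon_{zjk}$.

\subsection{Reciprocity and passivity}

Time reversal acts on radiation patterns as $(\Theta\mathbf f)(\kh)=\mathbf f(-\kh)^*$. It reverses $p_z$ and $J_z$, and $\Theta U\mathbf P=U\mathbf P^*$. Since $\T$ is symmetric, $\Theta t\Theta=t^\dagger$. For any Hermitian $\mathcal O$ that is odd under $\Theta$, it follows that
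\[
\tr\mathcal OUU^\dagger=\tr\mathcal O\im t=0,\qquad
\tr\mathcal Ot^\dagger t=-\tr\mathcal Ott^\dagger .
\]
The first term of Eq.~(\ref{trace}) therefore drops out, as Ref.~\citen{MK} observed for the force, and
\begin{equation}
\Phi=4\tr D\,\T G\T^\dagger=2\tr\mathcal O\,[t,t^\dagger],\qquad
D=U^\dagger\mathcal OU,\quad \tr D=0 .
\label{comm}
\end{equation}

We estimate each of these two forms with the optical theorem (\ref{optical}), which is also the constraint used in Refs.~\citen{Strekha,Miller}. The positive operator $\T G\T^\dagger$ is at most $gV/\delta^2=\gamma/\delta$. Moreover,
\[
\T G\T^\dagger\le\im\T-\delta\,\T\T^\dagger
=\frac1{4\delta}-\delta\Big(\T-\frac i{2\delta}\Big)\Big(\T-\frac i{2\delta}\Big)^\dagger\le\frac1{4\delta}.
\]
It thus lies between $0$ and $\bar\gamma/\delta$. Since $\tr D=0$, we may subtract $\bar\gamma/2\delta$ from it, which gives
\begin{equation}
|\Phi|\le\frac{2\bar\gamma}{\delta}\,\|D\|_1 .
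\label{est1}
\end{equation}

Next, $\Delta\ge G/\gamma$ implies $\im t\ge(1+1/\gamma)\,tt^\dagger=tt^\dagger/\eta$. This says that $t=\frac{i\eta}2(1+W)$ with $WW^\dagger\le1$. Both $WW^\dagger$ and $W^\dagger W$ then lie between 0 and 1, so
\begin{equation}
\big\|[t,t^\dagger]\big\|=\tfrac14\eta^2\,\|WW^\dagger-W^\dagger W\|\le\tfrac14\eta^2 .
\label{est2}
\end{equation}

\subsection{Small bodies}
\label{small}

Let $E$ be the isometry that takes a vector $\mathbf v$ to the constant field $\mathbf v/\sqrt V$ on $B$. The exact polarizability of the body is the symmetric matrix
\begin{equation}
\bm\alpha=VE^\dagger\T E .
\end{equation}
Using $0\le1-\cos\theta\le\theta^2/2$ in Eq.~(\ref{G}), we find
\begin{equation}
0\le g\bm1-G(\mathbf R)\le\frac{g\omega^2}{10}(2R^2\bm1-\mathbf{RR}),\qquad
\|G-gVEE^\dagger\|\le\tfrac45gV(\omega a)^2 .
\label{Gexp}
\end{equation}

The examples rest on the stability expressed by $\|\T\|\le1/\delta$: a trial polarization that satisfies $\T^{-1}\mathbf P=\mathbf E$ up to a residual $\bm\rho$ is within $\|\bm\rho\|/\delta$ of the exact one. In particular, dropping $C$ changes $\T$ by $O(\omega^2a^2/\delta^2)$. If $B$ consists of two pieces a distance $\ell$ apart, dropping the part of $N$ that couples them changes $\T$ by $O(V/\ell^3\delta^2)$. We write $\simeq$ for the leading term as $\omega a\to0$ and, for two pieces, $V/\ell^3\to0$, at fixed $\chi$.

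The pieces may always be joined by a thin filament of the same material. The old polarization then leaves as its residual only the field inside the filament, whose norm tends to zero with the filament's volume.

On an ellipsoid, the constant fields along the principal axes are eigenfunctions of $N$. The eigenvalues are the depolarization factors\cite{BH} $L_i$, so $\alpha_i\simeq V/(\chi^{-1}+L_i)$. Every positive triple with $\sum L_i=1$ belongs to some ellipsoid.\footnote{This is a standard fact. For semiaxes $e^{-y_i/2}$, $L_i=\partial\Psi/\partial y_i$, where $\Psi=\langle\ln\sum_j\hat k_j^2e^{y_j}\rangle\ge\max_j y_j+\langle\ln\hat k_z^2\rangle$. For a prescribed triple, $\Psi-\sum L_iy_i$ is unchanged by a common shift of the $y_i$ and grows without bound with their spread. It therefore has a minimum, which is the required ellipsoid.}

\section{Limits on the Self-Propulsive Force}

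For a polarization vector $\mathbf e\perp\kh$, write the plane wave $\mathbf e\,e^{i\omega\kh\cdot\mathbf r}$ on $B$ as $\mathbf c+i\mathbf s$, with $\mathbf e$, $\mathbf c$, and $\mathbf s$ real. Only the cross terms, which are odd in $\kh$, contribute to $D_F=U^\dagger p_zU$:
\begin{equation}
D_F=\tfrac32ig\omega\Big\langle\hat k_z\sum_{\mathbf e}(\mathbf s\mathbf c^\dagger-\mathbf c\mathbf s^\dagger)\Big\rangle .
\label{DF}
\end{equation}
There are two polarizations, $\|\mathbf c\|^2\le V$, and $\langle\|\mathbf s\|^2\rangle\le\omega^2Vr_g^2/3$. The Schwarz inequality gives $\|D_F\|_1\le2gV\omega^2r_g$. By Eq.~(\ref{est1}), a body of any size and shape obeys
\begin{equation}
|\Phi_F|\le4\,\gamma\bar\gamma\,\omega^2r_g .
\label{F1}
\end{equation}

To find the best coefficient for a small body, we expand the kernel of $D_F$, which is $\frac32ig\omega\langle(\bm1-\kh\kh)\hat k_z\sin(\omega\kh\cdot\mathbf R)\rangle$. Replacing the sine by its argument yields the operator
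\begin{equation}
D_0=\frac{igV\omega^2}{10}(MEE^\dagger-EE^\dagger M),\qquad
M(\mathbf r)=4z\bm1-\hat{\mathbf z}\mathbf r-\mathbf r\hat{\mathbf z}.
\end{equation}
Because $|\sin\theta-\theta|\le|\theta|^3/6$ and $\langle|\hat k_z||\kh\cdot\hat{\mathbf R}|^3\rangle\le\frac15$, the error in the kernel is at most $g\omega^4R^3/20$. Hence $\|D_F-D_0\|\le\frac25gV\omega^4a^3$.

The trace norm of $ME$ is at most the sum of the norms of its three columns. With a bar denoting the average over $B$, the Schwarz inequality with weights $(4,4,2)$ gives
\begin{eqnarray}
\|ME\|_1&\le&\big(\overline{16z^2+x^2}\big)^{1/2}+\big(\overline{16z^2+y^2}\big)^{1/2}
+\big(\overline{4z^2+x^2+y^2}\big)^{1/2}\nonumber\\
&\le&\sqrt{10}\,\Big(\overline{10z^2+\tfrac34(x^2+y^2)}\Big)^{1/2}\le10\,r_g ,
\label{ME}
\end{eqnarray}
so that $\|D_0\|_1\le2gV\omega^2a$. In Eq.~(\ref{comm}) we now replace $D_F$ by $D_0$, and then $G$ by $gVEE^\dagger$. In units of $(gV\|\T\|)^2\omega^4a^3$, the two steps cost at most $24/5$ and $32/5$. The result is
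\begin{equation}
\Phi_F=\tfrac45g^2\omega^2\im\tr\bm\xi\bm\alpha^\dagger+R_F,\qquad
|R_F|\le12(gV\|\T\|)^2\omega^4a^3,
\label{Fsmall}
\end{equation}
where $\bm\xi=VE^\dagger M\T E$ is a first moment of the polarization induced by a uniform field. The leading term is a Cartesian form of the multipole interference of Ref.~\citen{MK}. What we need is that the remainder is controlled uniformly in the shape.

As a check, take a Janus ball with upper half $A$ and lower half $B$, and put $\T=\chi$. Then $\bm\alpha=\frac{2\pi}3a^3(\chi_A+\chi_B)\bm1$ and $\tr\bm\xi=\frac{5\pi}2a^4(\chi_A-\chi_B)$. This gives $\Phi_F=\frac2{27}\omega^8a^7\im(\chi_A\chi_B^*)$, which reproduces the second-order force of Ref.~\citen{MPK}.

Passivity prevents $\bm\alpha$ and $\bm\xi$ from being maximal together. Split $\T E$ into its uniform and nonuniform parts, $X=E^\dagger\T E$ and $Y=(1-EE^\dagger)\T E$. Equation (\ref{optical}) implies
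\[
\delta\,(X^\dagger X+Y^\dagger Y)\le\im X .
\]
For a unit vector $\mathbf u$, let $\mathbf v=X^\dagger\mathbf u$ and $w=|X\mathbf v|$. Then $|\mathbf v|^2=\mathbf u^\dagger X\mathbf v\le w$, and so
\begin{equation}
\delta\,\|Y\mathbf v\|^2\le|\mathbf v|w-\delta w^2\le w^{3/2}-\delta w^2\le\frac{27}{256\,\delta^3}.
\end{equation}
That is, $\|YX^\dagger\|\le3\sqrt3/(16\delta^2)$. Since the origin is the centroid, $E^\dagger ME=0$, and $\tr\bm\xi\bm\alpha^\dagger=V^2\tr(ME)^\dagger YX^\dagger$. With Eqs.~(\ref{ME}) and (\ref{Fsmall}), we arrive at
\begin{equation}
|\Phi_F|\le\frac{3\sqrt3}2\,\gamma^2\omega^2r_g+12\,\gamma^2\omega^4a^3 .
\label{F2}
\end{equation}

For a homogeneous isotropic body, the dependence of the leading term on $\chi$ follows from the spectral representation of Fuchs and Bergman.\cite{FB} If $N=\int_0^1s\,dP_s$, the matrix measures $d\bm\mu=VE^\dagger dP_sE$ and $d\bm\lambda=VE^\dagger M\,dP_sE$ are real and depend only on the geometry. Inserting $\T\simeq\chi(1+\chi N)^{-1}$ in Eq.~(\ref{Fsmall}), we obtain
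\begin{equation}
\Phi_F\simeq\frac{\omega^8}{45\pi^2}\,|\chi|^2\im\chi
\iint\frac{(s'-s)\,\tr[d\bm\lambda(s)\,d\bm\mu(s')]}{|1+\chi s|^2\,|1+\chi s'|^2}.
\label{Fhom}
\end{equation}
The third-order force of Ref.~\citen{third} corresponds, for a small body, to replacing the denominator by 1.

{\it Example 1: Two ellipsoids.}
Take two ellipsoids of the same material, with volumes $V_1$, $V_2$ and depolarization factors $L_i$, $L_i'$ along the coordinate axes. Their centers are on the $z$ axis, with $z_1-z_2=\ell$. The polarization induced in each piece is even about its center, so $\bm\xi\simeq\diag(m_i)(z_1\bm\alpha_1+z_2\bm\alpha_2)$, with $m_i=(4,4,2)$. Therefore
\begin{eqnarray}
\Phi_F&\simeq&\tfrac45g^2\omega^2\ell\sum_im_i\im(\alpha_{1i}\alpha_{2i}^*)\nonumber\\
&\simeq&\tfrac45g^2\omega^2\ell\,V_1V_2\,|\chi|^2\im\chi
\sum_i\frac{m_i(L_i'-L_i)}{|1+\chi L_i|^2|1+\chi L_i'|^2}.
\label{dumbbell}
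\end{eqnarray}
This is the force on a homogeneous body in closed form, for arbitrary $\chi$.

{\it Example 2: Hollow and solid balls.}
The first line of Eq.~(\ref{dumbbell}) holds for any two centrally symmetric pieces with diagonal polarizabilities. Let each contain a volume $V/2$ of material, so that $r_g\simeq\ell/2$. The lower piece is a solid ball. The upper is a ball with a concentric void occupying a fraction $f$ of it. Their static polarizabilities are given by\cite{BH}
\begin{equation}
\frac V{2\alpha_1}=\frac1\chi+\frac13-\frac{2f/9}{\chi^{-1}+2/3},\qquad
\frac V{2\alpha_2}=\frac1\chi+\frac13 .
\end{equation}
Choose $\chi^{-1}=-\frac13+\delta/\sqrt3-i\delta$ and $f=\sqrt3\,\delta$, with $\delta$ small. Then $V/2\alpha_{1,2}=\delta(\mp1/\sqrt3-i)+O(\delta^2)$, so $\im(\alpha_1\alpha_2^*)=(3\sqrt3\,V^2/32\delta^2)[1+O(\delta)]$, and
\begin{equation}
\Phi_F\simeq\frac{3\sqrt3}2\,\gamma^2\omega^2r_g\,[1+O(\delta)].
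\end{equation}
The leading coefficient in Eq.~(\ref{F2}) therefore cannot be lowered, even for homogeneous isotropic bodies.

\subsection{Consequences for metals}

For a Drude metal, $\chi^{-1}=-(\omega^2+i\omega\nu)/\omega_p^2$, so $\delta=\omega\nu/\omega_p^2$. Integrating Eq.~(\ref{F1}), with $\bar\gamma\le\gamma$, bounds the total force on any shape:
\begin{equation}
|\mathbf F|\le\frac{40\,\zeta(7)}{\pi^3}\,\frac{\omega_p^4}{\nu^2}\,V^2r_g\,|T'^7-T^7| .
\end{equation}
The same estimate allows the small-size limit to be taken under the frequency integral, by dominated convergence.

References \citen{MPK,third} apply the expansion in $\chi$ to metal bodies thinner than the skin depth. That condition is not sufficient. The longitudinal projection has unit trace at each wave vector, so $\tr E^\dagger NE=1$, and the positive measure $\tr d\bm\mu$ has mean $s=1/3$. The power series for the static polarizability, $\chi\int d\bm\mu/(1+\chi s)$, consequently diverges for $|\chi|>3$, whatever the shape.

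The truncated series can even give impossible values. In Example 1 with $V_1=V_2$, the ratio of the third-order term to the bound (\ref{F1}) tends to
\[
\frac{|L_z-L_z'|}{5}\,\frac{(\im\chi)^3}{|\chi|^2}.
\]
For gold ($\omega_p=9$ eV, $\nu=0.035$ eV) at $\omega=0.1$ eV, and $|L_z-L_z'|=0.2$, this is about 11, however small the body. We have not recomputed the half-torus of Ref.~\citen{third}, but its small-size limit likewise requires the denominator in Eq.~(\ref{Fhom}).

\section{Limits on the Spontaneous Torque}

Let $\Pi=U_{\mathbf 0}U_{\mathbf 0}^\dagger/g$ be the projection onto the three electric dipole patterns. It commutes with $J_z$ and with $\Theta$, so Eq.~(\ref{comm}) applies separately to $J_z\Pi$ and to $J_z(1-\Pi)$. The nonzero eigenvalues of $J_z\Pi$ are $+1$ and $-1$, each simple. By Eq.~(\ref{est2}), its contribution to $|\Phi_\tau|$ is at most $\eta^2$.

For $\mathcal O=J_z(1-\Pi)$ we use Eq.~(\ref{est1}). Its eigenvalues are integers, so $|\mathcal O|\le\mathcal O^2$, and
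\begin{equation}
\|U^\dagger\mathcal OU\|_1\le\tr U^\dagger\mathcal O^2U
=\int_B(d\mathbf r)\left(\|J_zU_{\mathbf r}\|_2^2-\|J_z\Pi U_{\mathbf r}\|_2^2\right).
\label{higher}
\end{equation}
From the definition (\ref{G}),
\begin{equation}
J_zU_{\mathbf r}=U_{\mathbf r}\Sigma+\omega(\mathbf r\times\kh)_zU_{\mathbf r},\qquad
J_z\Pi U_{\mathbf r}=U_{\mathbf 0}\Sigma\,G(\mathbf r)/g .
\label{JU}
\end{equation}
Since $\tr\Sigma(\bm1-\kh\kh)=0$, the first of these has squared norm $g(2+\omega^2r_\perp^2)$, where $r_\perp^2=x^2+y^2$. For the second we use $G(\mathbf r)^2\ge2gG(\mathbf r)-g^2$ and Eq.~(\ref{Gexp}):
\[
\|J_z\Pi U_{\mathbf r}\|_2^2=\frac1g\tr\Sigma^2G(\mathbf r)^2\ge g\left[2-\tfrac15\omega^2(4r^2-r_\perp^2)\right].
\]
The integrand in Eq.~(\ref{higher}) is thus at most $\frac45g\omega^2(r^2+r_\perp^2)\le\frac85g\omega^2r^2$. Adding the two contributions, we find for a body of any size and shape
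\begin{equation}
|\Phi_\tau|\le\left(\frac\gamma{1+\gamma}\right)^2+\frac{16}5\,\gamma\bar\gamma\,(\omega r_g)^2 .
\label{tbound}
\end{equation}

For comparison, consider Eq.~(20) of Ref.~\citen{Strekha} for a small enclosing ball. In our normalization it reduces to $4\gamma/(1+\gamma)^2$ for $\gamma\le1$, and to 1 for $\gamma>1$, with $\gamma$ computed from the volume of that ball. Even if the body fills the ball, the leading term of Eq.~(\ref{tbound}) is smaller for every $\gamma$, by a factor of $\gamma/4$ when $\gamma\le1$. The gain comes from reciprocity, which every isotropic material obeys.

To show that this term is optimal, we need the torque on a small body with a controlled error. By Eq.~(\ref{JU}), the kernel of $D_\tau=U^\dagger J_zU$ is $G(\mathbf R)\Sigma-i(\mathbf r'\times\bm\nabla)_zG(\mathbf R)$. Any directional derivative of $G(\mathbf R)$ has norm at most $g\omega^2R/2$. Together with Eq.~(\ref{Gexp}), this gives $\|D_\tau-gVE\Sigma E^\dagger\|\le\frac95gV(\omega a)^2$. We replace $D_\tau$ and then $G$ in Eq.~(\ref{comm}), at costs of at most $108/5$ and $32/5$ in units of $(gV\|\T\|\omega a)^2$. Hence
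\begin{equation}
\Phi_\tau=4g^2\tr\Sigma\bm\alpha\bm\alpha^\dagger+R_\tau
=8g^2[\re\bm\alpha,\im\bm\alpha]_{xy}+R_\tau,\quad
|R_\tau|\le28(gV\|\T\|\,\omega a)^2 .
\label{tsmall}
\end{equation}
The leading term is the quadratic term of the point-dipole formula, Eq.~(21) of Ref.~\citen{Strekha}. It is of order $a^6$, and is present when $\re\bm\alpha$ and $\im\bm\alpha$ have no common set of principal axes.

Shape alone can produce this misalignment, but not in low orders. For isotropic material the first-order polarizability is a multiple of $\bm1$, so the commutator vanishes through third order. If the body is also homogeneous, the spectral representation gives
\begin{eqnarray}
[\re\bm\alpha,\im\bm\alpha]&\simeq&|\chi|^2\im\chi
\left[\int\frac{s\,d\bm\mu}{|1+\chi s|^2},\int\frac{d\bm\mu}{|1+\chi s|^2}\right]\nonumber\\
&=&-|\chi|^4\im\chi\,[\bm\mu_1,\bm\mu_2]+O(\chi^6),
\label{thom}
\end{eqnarray}
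where $\bm\mu_n=\int s^nd\bm\mu$, and we have used $\bm\mu_0=V\bm1$. The $a^6$ torque then begins in fifth order. By contrast, the second- and third-order torques are $O(a^8)$, and that on the small wrench of Ref.~\citen{MPK} varies as the tenth power of its size.

{\it Example 3: Twisted pair of ellipsoids.}
Take two well-separated ellipsoids of the same material, each of volume $V/2$ and each with a principal axis along $z$. The first has depolarization factors $L_1$, $L_2$ along $x$, $y$. The second has $L_3$, $L_4$ along axes rotated from these by $\varphi$. Put $h_j=1/(\chi^{-1}+L_j)$. In terms of Pauli matrices, the traceless part of $\bm\alpha$ in the $xy$ plane is
\[
\tfrac14V\left[(h_1-h_2)\sigma_3+(h_3-h_4)(\sigma_3\cos2\varphi+\sigma_1\sin2\varphi)\right],
\]
while $\Sigma=\sigma_2$. Equation (\ref{tsmall}) gives
\begin{equation}
\Phi_\tau\simeq g^2V^2\sin2\varphi\,\im\left[(h_1-h_2)^*(h_3-h_4)\right].
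\label{pair}
\end{equation}
If $L_4=L_2$, this becomes
\begin{equation}
\Phi_\tau\simeq g^2V^2\sin2\varphi\;|\chi|^4\im\chi\;
\frac{(L_1-L_2)(L_3-L_2)(L_1-L_3)}{\prod_{j=1}^3|1+\chi L_j|^2}.
\end{equation}
So the fifth-order term does occur. The sign is the same at all frequencies, for any lossy material, and there is no cancellation in the integral (\ref{total}).

Now let the material be given, $\chi^{-1}=-L_0-i\delta$, and write $L_j=L_0+\delta\tan\theta_j$. Then $h_j=(i/2\delta)(1+e^{-2i\theta_j})$. Choose
\begin{equation}
(\theta_1,\theta_2,\theta_3,\theta_4)=\tfrac\pi8(1,-3,-1,3),\qquad\varphi=\tfrac\pi4 .
\end{equation}
These ellipsoids exist whenever
\begin{equation}
(1+\sqrt2)\,\delta<L_0<\tfrac12-\delta .
\label{range}
\end{equation}
We find $h_1-h_2=ie^{-i\pi/4}/\delta$ and $h_3-h_4=ie^{i\pi/4}/\delta$, so $\Phi_\tau\simeq\gamma^2$. For each material in the range (\ref{range}), the supremum of $|\Phi_\tau|/\gamma^2$ over all shapes therefore tends to exactly 1 as $\omega a\to0$. For the Drude model of gold, this range covers all frequencies from 0.085 eV to 6.3 eV.

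{\it Example 4: Ellipsoid with a satellite.}
In Example 3, $\gamma\to0$. We now show that a homogeneous isotropic body can approach $\Phi_\tau=\eta^2$ for any prescribed $\gamma$. The aim is to make $W$ in Eq.~(\ref{est2}) nilpotent in the $xy$ plane, a structure familiar from chiral absorbers at an exceptional point.\cite{EP} This calls for a split resonance, together with extra absorption along a direction at $45^\circ$ to the axes of the splitting. A resonant satellite of negligible volume will supply the absorption.

The main piece is a nearly spherical ellipsoid of volume $V_1=4\pi b^3/3$, with principal axes $\mathbf e_\pm=(\hat{\mathbf x}\pm\hat{\mathbf y})/\sqrt2$ and $\hat{\mathbf z}$. We let $\omega b\to0$ and set
\[
\varepsilon=gV_1,\qquad \delta=\varepsilon/\gamma,\qquad\mbox{so that}\qquad \varepsilon+\delta=\varepsilon/\eta .
\]
For a ball, $1/3$ is an isolated eigenvalue of $N$, whose eigenfunctions are the three constant fields.\cite{FP} After a linear change of variables onto the ball, $N$ and $C$ depend continuously in norm on the axis ratios. So on the main piece, $-\re\bm\Gamma=N-\re C$ has exactly three eigenvalues near $1/3$. They belong to different reflection symmetries, and differ from the depolarization factors by $O(\omega^2b^2)$. The two in-plane eigenfunctions, $\psi_\pm$, approach $\mathbf e_\pm/\sqrt{V_1}$ in norm.

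The difference between their eigenvalues vanishes for a ball. For any fixed small distortion along $\mathbf e_+$ or $\mathbf e_-$, it has a nonzero limit, of either sign. By continuity we can choose the shape, tending to a ball, so that the two eigenvalues are $L_0\mp\varepsilon/\eta$. This defines $L_0$, which tends to $1/3$. We take $\chi^{-1}=-L_0-i\delta$.

The satellite is an ellipsoid of the same material, with $L_x=1/2$ and $L_y=L_0$ along the coordinate axes. It is centered a distance $\ell$ up the $z$ axis, where $\omega\ell=\sqrt{\omega b}$, and its volume $V_2$ is fixed by
\begin{equation}
q\equiv\frac{\sqrt{V_1V_2}}{4\pi\ell^3}=\sqrt{\frac{2\varepsilon\delta}\eta}.
\end{equation}
The quantities $\varepsilon$, $\delta$, $q$, and $V_2/V_1$ are all of order $(\omega b)^3$. Thus $gV/\delta$ tends to the prescribed $\gamma$, while $\omega a\to0$.

Let $Q$ be the isometry whose four columns are $(\psi_+\pm\psi_-)/\sqrt2$ and the normalized constant fields along $x$ and $y$ on the satellite. Three estimates determine $\T^{-1}Q$:
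\begin{itemlist}
\item On the satellite, $\|C\|=O(\omega^4b^4)=o(\delta)$.
\item Between the pieces, the kernel of $-\re\bm\Gamma$ is $(\bm1-3\hat{\mathbf z}\hat{\mathbf z})/4\pi\ell^3$, with relative error $O(b/\ell+\omega\ell)=o(1)$.
\item By Eq.~(\ref{Gexp}), $G$ multiplies the first two columns by $\varepsilon$ and annihilates the other two, up to $o(\delta)$.
\end{itemlist}
Consequently,
\begin{equation}
\T^{-1}Q=QZ+o(\delta),\qquad
Z=\begin{pmatrix}-(\varepsilon/\eta)(i+\sigma_1)&\;q\bm1\\[2pt]
q\bm1&\;\diag(\tfrac12-L_0-i\delta,\,-i\delta)\end{pmatrix}.
\end{equation}
Both $\T$ and $Z^{-1}$ have norm at most $1/\delta$, so $\T Q=QZ^{-1}+o(1/\delta)$. The upper diagonal block of $Z^{-1}$ is the inverse of
\[
-\frac\varepsilon\eta(i+\sigma_1)-\frac{iq^2}{\delta}\,\frac{1-\sigma_3}2+O(q^2)
=-\frac{2i\varepsilon}\eta(1-K)+O(\delta^2),\qquad K=\frac{\sigma_3+i\sigma_1}2 .
\]
Since $K^2=0$, the $xy$ block of $g\bm\alpha$ tends to $\frac{i\eta}2(1+K)$. The components $\alpha_{xz}$ and $\alpha_{yz}$ vanish, because $z$ is a twofold axis. Finally, $\tr\sigma_2K=0$ and $KK^\dagger=\frac12(1+\sigma_2)$, while $R_\tau\to0$. Equation (\ref{tsmall}) gives
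\begin{equation}
\Phi_\tau\to\eta^2\tr\sigma_2(1+K)(1+K^\dagger)=\left(\frac\gamma{1+\gamma}\right)^2 .
\end{equation}
The first term of Eq.~(\ref{tbound}) is therefore the exact supremum over subwavelength reciprocal bodies, at every value of $\gamma$.

\section{Conclusions}

\begin{itemlist}
\item To all orders in the susceptibility, the force and torque on a lossy reciprocal body obey Eqs.~(\ref{F1}), (\ref{F2}), and (\ref{tbound}), whatever its shape and size. For small bodies these limits are quadratic in the volume.
\item The largest spectral torque on a subwavelength body is $\gamma^2/(1+\gamma)^2$, and the coefficient $3\sqrt3/2$ in the limit on the force is optimal.
\item Homogeneous isotropic bodies approach both limits. Inhomogeneity, although necessary in second order, does not raise either one.
\item For a small homogeneous body, Eqs.~(\ref{Fhom}) and (\ref{thom}) give the leading force and torque for arbitrary $\chi$. The force, of order $a^7$, begins in third order. The torque, of order $a^6$, begins in fifth order.
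\item For metals, a size below the skin depth does not justify truncating the expansion in $\chi$.
\item Optimality has been shown one frequency at a time, within local macroscopic electrodynamics, and Examples 2 and 4 require the loss to tend to zero. We have not determined the best force for $\gamma\gtrsim1$, the optimum for bodies larger than the wavelength, or the best shape for a broad thermal spectrum.
\end{itemlist}

\end{document}
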